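# Smooth numbers with few Zeckendorf digits: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bugeaud's effective theorem on the prime factors of integers with few Zeckendorf digits. It uses one linear form in logarithms, whatever the number of digits. We also derive the ineffective companion of this theorem directly from the Subspace Theorem.

## 1. Introduction and results

Bugeaud [1] and Bugeaud and Kaneko [4] studied the following problem for expansions in an integer base.

*If a large integer has few nonzero digits, how much of it can be made of small primes?*

Bugeaud [2] then treated the expansion in Fibonacci numbers. We give simpler proofs of his results, with no loss in the conclusions.

Let $F_1=F_2=1,\ F_3=2,\ldots$ be the Fibonacci numbers. By Zeckendorf's theorem [11], each positive integer $N$ has exactly one expression
$$
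N=F_{n_1}+\cdots+F_{n_k},\qquad n_i\ge n_{i+1}+2\ \ (1\le i<k),\qquad n_k\ge 2. \tag{1.1}
$$
We then say that $N$ has $k$ *digits*. Let $\mathcal F_k$ be the set of positive integers with at most $k$ digits. Allowing $n_k=1$, as in [2], gives the same set, because $F_1+F_3+\cdots+F_{2m-1}=F_{2m}$.

Throughout, $S$ is a finite, non-empty set of primes. We write $[N]_S$ for the largest divisor of $N$ composed of primes in $S$, and $P[N]$ for the greatest prime factor of $N$. We call $N$ *$y$-smooth* if $P[N]\le y$. The $m$-fold iterated logarithm is denoted by $\log_m$.

The four theorems below are those of [2], with the same numbering. The first is ineffective.

**Theorem 1.1.** *Let $k\ge1$ and $\varepsilon>0$. All but finitely many $N$ in $\mathcal F_k$ satisfy $[N]_S<N^\varepsilon$.*

The proof in [2] groups the digits into blocks whose mutual distances tend to infinity, applies the Subspace Theorem, and then rules out the resulting linear relation. Rout and Meher [8], extending the case $k=1$ treated in [3], use Evertse's theorem on sums of $S$-units [5] after a study of vanishing subsums. We need neither blocks nor subsums. We write $N$ as a combination of as few units as possible, so that any linear relation is at once a contradiction. Eliminating a variable in this way is a classical device in the theory of unit equations [5, 6].

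The main theorem is the following effective statement.

**Theorem 1.2.** *Let $k\ge1$. There are effectively computable positive numbers $c$ and $N_1$, depending only on $k$ and $S$, such that*
$$
[N]_S\le N^{1-c}\qquad\text{for } N\in\mathcal F_k,\ N\ge N_1 .
$$
*For each $\varepsilon>0$ there is an effectively computable $N_2$, depending only on $k$ and $\varepsilon$, such that*
$$
P[N]>\Bigl(\frac1k-\varepsilon\Bigr)\log_2N\,\frac{\log_3N}{\log_4N}\qquad\text{for } N\in\mathcal F_k,\ N>N_2 .
$$
*Equivalently, an integer $N>N_2$ for which the last inequality fails has at least $k+1$ digits.*

In [2] this is obtained from $k$ applications of Matveev's theorem [7], to linear forms of three kinds. The $k$ inequalities are chained together and the result is solved for the largest index. The same scheme is used in [8], and a similar family of forms appears in [10].

We instead cut the sum (1.1) at one place, chosen in advance by the pigeonhole principle. An extra index $n_{k+1}=0$ makes the end of the expansion a gap like any other, so there are no cases and no induction. The outcome is a single inequality, Lemma 3.2, which is uniform in $k$ and $S$. It gives Theorem 1.2 and also the next two results.

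**Theorem 1.3.** *Let $N$ exceed an effectively computable absolute constant, and put $Y=(\log_2N\,\log_3N/\log_4N)^{1/2}$. Let $(y,z)$ be one of the pairs*
$$
\Bigl(\frac{\log_2N}{2\log_4N},\ \log_3N\Bigr),\qquad
\Bigl(Y,\ \frac Y3\Bigr),\qquad
\Bigl(\frac{\log_3N\,\log_4N}{2\log_5N},\ \frac{\log_2N}{2\log_3N}\Bigr).
$$
*If $N$ is $y$-smooth, then it has at least $z$ digits.*

**Theorem 1.4.** *Let $\varepsilon>0$. If $N=[N]_S$ and $N$ exceeds an effectively computable number depending only on $S$ and $\varepsilon$, then $N$ has more than $(1-\varepsilon)\log_2N/\log_3N$ digits.*

The idea of cutting an expansion at a long gap goes back to Stewart [9]. Bugeaud and Kaneko [4, Lemma 3.1] also select a single cut, for a $p$-adic linear form, but their argument gives no power saving for the $S$-part. Three further ideas come from [2]: merging the cofactor $N/[N]_S$ and the leading digits into one algebraic number, using the refined parameter $B$ in Matveev's bound, and proving non-vanishing by conjugation. Our outside tools are also those behind [2], namely the Subspace Theorem, Matveev's theorem and the Prime Number Theorem. What we simplify is the deduction from them.

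Section 2 contains the proof of Theorem 1.1. Section 3, which is independent of it, contains the effective results. Integer bases are discussed in Section 4.

We work in $K=\mathbf Q(\sqrt5)$ and denote conjugation by a bar. Put $\gamma=(1+\sqrt5)/2$, so that $\bar\gamma=-1/\gamma$. For $N$ as in (1.1), Binet's formula and the inequalities $\gamma^{n_1-2}\le F_{n_1}\le N<F_{n_1+1}\le\gamma^{n_1}$ give
$$
\sqrt5\,N=\sum_{i=1}^k\gamma^{n_i}-\sum_{i=1}^k\bar\gamma^{\,n_i},
\qquad N<\gamma^{n_1}<3N. \tag{1.2}
$$

## 2. Proof of Theorem 1.1

Let $T$ consist of the two infinite places of $K$ and the places above the primes in $S$. The absolute values at the infinite places are $|x|^{1/2}$ and $|\bar x|^{1/2}$. At a finite place $v$ above $p$ we take $|x|_v=|N_{K_v/\mathbf Q_p}(x)|_p^{1/2}$, so that $\prod_{v\mid p}|x|_v=|x|_p$ for rational $x$. For $\mathbf x$ in $O_K^r$, put
$$
H(\mathbf x)=\prod_{v\in T}\max_i|x_i|_v .
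$$
We use the Subspace Theorem of Schmidt and Schlickewei in the following form [6, Theorem 3.1.3].

**Theorem 2.1.** *Let $r\ge2$ and $\delta>0$. For each $v$ in $T$, let $L_{1v},\ldots,L_{rv}$ be linearly independent linear forms in $r$ variables over $K$. The nonzero $\mathbf x$ in $O_K^r$ with*
$$
\prod_{v\in T}\prod_{i=1}^r|L_{iv}(\mathbf x)|_v\le H(\mathbf x)^{-\delta}
$$
*lie in finitely many hyperplanes of $K^n$ through the origin, where $n=r$.*

Suppose that the set $\mathcal N$ of integers $N\ge3$ in $\mathcal F_k$ with $[N]_S\ge N^\varepsilon$ is infinite. Call a linear form $L$ over $K$ *rich* if infinitely many $N$ in $\mathcal N$ can be written as $N=L(\mathbf u)$, where $\mathbf u$ is a vector of units of $O_K$ with $H(\mathbf u)\le N^2$.

The units $\gamma^{n_i}$ and $-\bar\gamma^{\,n_i}$ in (1.2), and their conjugates, have absolute value at most $3N\le N^2$. Hence $(X_1+\cdots+X_{2\ell})/\sqrt5$ is rich for some $\ell\le k$.

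Choose a rich form $L$ with the least number $r$ of variables. We have $r\ge2$, since $N=\lambda u$ with $u$ a unit forces $N^2=|\lambda\bar\lambda|$. Deleting a coordinate does not increase $H$, so no coefficient of $L$ is zero.

Take the forms $X_1,\ldots,X_r$ at the infinite places, and $L,X_2,\ldots,X_r$ at the finite places of $T$. A unit has norm $\pm1$ and has absolute value $1$ at every finite place. Therefore, for $N=L(\mathbf u)$ as above,
$$
\prod_{v\in T}\prod_{i=1}^r|L_{iv}(\mathbf u)|_v=\prod_{p\in S}|N|_p=\frac1{[N]_S}\le N^{-\varepsilon}\le H(\mathbf u)^{-\varepsilon/2}.
$$
By Theorem 2.1, one hyperplane contains the vectors $\mathbf u$ attached to infinitely many $N$. Use its equation to eliminate a variable from $L$. This gives a rich form in $r-1$ variables, a contradiction. ∎

## 3. Proofs of Theorems 1.2 to 1.4

Let $h$ be the absolute logarithmic Weil height. It satisfies $h(x/x')\le h(x)+h(x')$, and for nonzero $x$ in $O_K$ we have
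$$
h(x)=\tfrac12\log\max\{1,|x|\}+\tfrac12\log\max\{1,|\bar x|\}.
$$
We use Matveev's estimate [7, Corollary 2.3] for the field $K$. In his notation we take $A_i=2h_i$, and his condition $A_i\ge|\log\alpha_i|$ is then automatic.

**Theorem 3.1.** *There is an effectively computable absolute constant $C_0\ge2$ with the following property. Let $m\ge2$, let $\alpha_1,\ldots,\alpha_m$ be elements of $K$ greater than $1$, and let $b_1,\ldots,b_m$ be integers with $b_m\ne0$. Let $h_1,\ldots,h_m$ and $B$ be real numbers with*
$$
h_i\ge\max\{h(\alpha_i),1/10\},\qquad B\ge\max\{3,\ |b_i|h_i/h_m\}\qquad(1\le i\le m).
$$
*If $\Lambda=\alpha_1^{b_1}\cdots\alpha_m^{b_m}-1$ is nonzero, then*
$$
-\log|\Lambda|\le C_0^m\,h_1\cdots h_m\log B .
$$

Put $C=6C_0^3$.

**Lemma 3.2.** *Let $N$ be in $\mathcal F_k$, and set*
$$
A=\frac N{[N]_S},\qquad X=\frac{\log N}{\log(4A)},\qquad \Omega=\prod_{q\in S}(C\log q).
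$$
*If $X\ge3$, then $X\le(\Omega\log X)^k$.*

*Proof.* As $\Omega\log X>1$, we may suppose that $N$ has exactly $k$ digits. In the notation (1.1), put $n=n_1$, $n_{k+1}=0$ and
$$
t_i=\log(4A)+n-n_i\qquad(1\le i\le k+1).
$$
The $k$ ratios $t_{i+1}/t_i$ have product $t_{k+1}/t_1$, which exceeds $X$ because $n>\log N$. So we can fix $j\le k$ with
$$
t_{j+1}/t_j\ge X^{1/k}. \tag{3.1}
$$
Write $S=\{q_1,\ldots,q_s\}$ and $N=Aq_1^{r_1}\cdots q_s^{r_s}$, and define
$$
\beta=\sum_{i\le j}\gamma^{n_i-n},\qquad
\alpha=\frac{\sqrt5\,A}{\beta},\qquad
\Lambda=q_1^{r_1}\cdots q_s^{r_s}\gamma^{-n}\alpha-1=\frac{\sqrt5\,N-\gamma^n\beta}{\gamma^n\beta}.
$$
Since $1+\gamma^{-2}+\gamma^{-4}+\cdots=\gamma$, we have
$$
1\le\beta<\gamma,\qquad
|\bar\beta|<\gamma^{n-n_j+1},\qquad
\sum_{j<i\le k}\gamma^{n_i}<\gamma^{n_{j+1}+1},\qquad
\sum_{i\le k}|\bar\gamma|^{n_i}<1. \tag{3.2}
$$

By the last of these, the conjugate of $\gamma^n\beta$ has absolute value less than $1$. That of $\sqrt5\,N$ does not, so $\Lambda\ne0$. By (1.2) and (3.2),
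$$
|\Lambda|<\gamma^{-n}\bigl(\gamma^{n_{j+1}+1}+1\bigr)<3\gamma^{n_{j+1}-n}=3\gamma^{t_1-t_{j+1}}.
$$
As $\log\gamma>1/3$ and $\log3<t_1\le t_j$, it follows that
$$
-\log|\Lambda|>t_{j+1}/3-2t_j. \tag{3.3}
$$

Next, $\beta$ is an algebraic integer and $\sqrt5\,\gamma<4$. Thus (3.2) gives $\alpha>1$ and
$$
h(\alpha)\le\log(\sqrt5\,A)+(n-n_j+1)\log\gamma\le t_j .
$$
Apply Theorem 3.1 to $q_1,\ldots,q_s,\gamma,\alpha$, taking for the $h_i$ the numbers $\log q_1,\ldots,\log q_s,\ \frac12\log\gamma,\ t_j$. We may take $B=X$: the numbers $r_i\log q_i$ and $\frac n2\log\gamma$ are at most $\log N$ (note that $N\ge4^3$), and $t_j\ge\log(4A)$. We obtain
$$
-\log|\Lambda|\le Mt_j,\qquad\text{where } M=C_0^{s+2}(\log q_1)\cdots(\log q_s)\log X\ge2. \tag{3.4}
$$
By (3.1), (3.3) and (3.4),
$$
X^{1/k}\le t_{j+1}/t_j\le3(M+2)\le6M\le\Omega\log X. \qquad ∎
$$

*Proof of Theorem 1.2.* Let $N$ be in $\mathcal F_k$. Inserting $\log X\le2kX^{1/(2k)}$ in Lemma 3.2 gives
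$$
X\le X_0:=(2k\Omega)^{2k},
$$
and this also holds when $X<3$. Hence $4A\ge N^{1/X_0}$, that is,
$$
[N]_S\le4N^{1-1/X_0}.
$$
The first assertion follows, with $c=1/(2X_0)$ and $N_1=4^{2X_0}$.

For the second, let $N\ge64$ be a $y$-smooth element of $\mathcal F_k$, where $y\ge2$. As in [4], take for $S$ the set of all primes up to $y$. Then $A=1$ and $X=\log N/\log4\ge3$. Taking logarithms in Lemma 3.2, we get
$$
\log_2N-1\le k\bigl(g(y)+\log_3N\bigr),\qquad\text{where } g(y)=\pi(y)\log(C\log y). \tag{3.5}
$$
By the Prime Number Theorem, $g(y)\sim y\log_2y/\log y$ as $y\to\infty$. This and all the asymptotic relations below have effective error terms.

We may assume $\varepsilon<1/k$. Choose
$$
y=\Bigl(\frac1k-\varepsilon\Bigr)\log_2N\,\frac{\log_3N}{\log_4N}.
$$
Then $\log y\sim\log_3N$ and $\log_2y\sim\log_4N$, so $g(y)\sim(1/k-\varepsilon)\log_2N$. Dividing (3.5) by $\log_2N$ gives $1\le1-k\varepsilon+o(1)$. This bounds $N$ effectively in terms of $k$ and $\varepsilon$. ∎

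*Proof of Theorems 1.3 and 1.4.* We use (3.5), with $k$ the number of digits of $N$. For the three values of $y$ in Theorem 1.3, $g(y)$ is asymptotic to
$$
\frac{\log_2N}{2\log_3N},\qquad\frac{2\log_2N}{Y},\qquad\frac{\log_3N}{2},
$$
respectively. So $k$ is at least $1+o(1)$ times
$$
2\log_3N,\qquad\frac Y2,\qquad\frac{2\log_2N}{3\log_3N},
$$
respectively, and in each case $k\ge z$ for large $N$.

For Theorem 1.4, take $y=\max S$. Then $g(y)$ is constant, and (3.5) gives $k\ge(1+o(1))\log_2N/\log_3N$. ∎

## 4. Further remarks

The same cut gives the results of [2] for an integer base $b\ge2$. Let $N>b$ be an integer not divisible by $b$, and write
$$
N=d_1b^{n_1}+\cdots+d_kb^{n_k},\qquad n=n_1>\cdots>n_k=0,\qquad 1\le d_i<b.
$$
Keep the meaning of $A$, $\Omega$, $q_i$ and $r_i$, and now put
$$
t_i=\log(4A)+(n-n_i+1)\log b,\qquad X=\frac{\log N}{\log(4bA)}.
$$
Suppose that $X\ge3$. No extra index is needed, since $t_k/t_1>X$ already. So some $j\le k-1$ satisfies $t_{j+1}/t_j\ge X^{1/(k-1)}$.

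The rational number
$$
\alpha=\frac{Ab^{n-n_j+1}}{\sum_{i\le j}d_ib^{n_i-n_j}}
$$
exceeds $1$ and has height at most $t_j$. The quantity $\Lambda=q_1^{r_1}\cdots q_s^{r_s}b^{-n-1}\alpha-1$ satisfies $0<\Lambda<b^{n_{j+1}+1-n}$. Theorem 3.1 applies with $B=2X$ and gives
$$
t_{j+1}-2t_j<-\log\Lambda\le2Mt_j\log b,
$$
with $M$ defined as in (3.4). Hence
$$
X\le(\Omega\log b\,\log X)^{k-1}.
$$
Using this in place of Lemma 3.2, the proof of Theorem 1.2 gives both of its assertions for the integers not divisible by $b$ that have at most $k\ge2$ nonzero digits in base $b$. The constants now depend also on $b$, and $1/k$ becomes $1/(k-1)$. These statements are Theorem 1.5 and inequality (1.1) of [2]. For the greatest prime factor and $k\ge3$, the $p$-adic method of [4] gives the better constant $1/(k-2)$.
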